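\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathbb X}
\newcommand{\F}{\mathcal F}
\newcommand{\Eg}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\oF}{\overline F}
\newcommand{\uF}{\underline F}

\title{Existence for quadratic BSDEs with jumps without a comparison principle,\\ with application to the utility maximization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider scalar BSDEs driven by a Brownian motion and a Poisson random measure whose L\'evy measure may have infinite mass. We prove that a solution exists whenever the generator is continuous with quadratic-exponential growth and the terminal condition has the critical exponential moment. No monotonicity in the jump variable, no Lipschitz condition and no convexity is assumed. The result is applied to exponential utility maximization with an unbounded liability.
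\end{abstract}

\section{Introduction}
The exponential utility maximization problem in a market with jumps leads to a BSDE
\begin{equation}\label{bsde}
Y_t=B+\int_t^Tf(s,Y_{s-},Z_s,U_s)\,ds-\int_t^TZ_s\,dW_s-\int_t^T\!\!\int U_s(x)\,\tilde N(ds,dx)
\end{equation}
whose generator is quadratic in $z$ and exponential in $u$. Morlais \cite{Mor} solved it for a L\'evy measure $n$ of infinite mass. Her theorem covers the generator of that problem when $B$ is bounded, and a shifted generator when $B$ has exponential moments of every order. Our aim is to solve \eqref{bsde} for every continuous generator with this growth.

Without jumps, continuity, quadratic growth and one exponential moment suffice for existence \cite{Kob,BH,BEK}. The proofs use monotone approximation, hence the comparison theorem. With jumps, comparison is false in general \cite{BBP}. It holds under Royer's condition $(A_\gamma)$ \cite{Roy}, which Geiss and Steinicke \cite{GS} weakened to
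\begin{equation}\tag{M}\label{M}
f(t,y,z,u)\le f(t,y,z,u+v)+\int v\,dn\qquad\text{for all }v\ge0 .
\end{equation}
The general results closest to ours keep a condition of this type. El Karoui, Matoussi and Ngoupeyou \cite{EMN} studied the quadratic-exponential growth condition used below. Matoussi and Salhi \cite{MS} treated infinite $n$ for continuous generators of integral form in $u$, under $(A_\gamma)$ and exponential moments of every order. For bounded $B$, Fujii and Takahashi \cite{FT} assume $(A_\gamma)$ and a local Lipschitz condition; see also \cite{BBK} and, recently, \cite{JLS}. Other approaches use smoothness of the generator \cite{KPZ} or convexity \cite{GLX}.

Theorem \ref{main} removes all these side conditions and asks only for the critical moment. Its hypotheses are thus the exact analogues of those of the Brownian theory. To our knowledge it is new even when $f$ and $B$ are bounded.

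We do not obtain the solution as a limit of approximate solutions. We work with coupled pairs of lower and upper solutions, called enclosures, as M\"uller \cite{Mul} did for systems of ordinary differential equations without comparison. In the spirit of Perron's method we take a minimal enclosure. The main step shows that, from any interior point of it, an exact solution can be constructed \emph{forward} in time until the two bounds meet. Minimality then forces the bounds to coincide. We also use inf-convolution as in \cite{LSM}, Peng's nonlinear Doob--Meyer theorem \cite{Peng}, and the a priori bounds of \cite{BH}.

Section 2 fixes notation. Section 3 states the results and proves existence between bounded barriers. Section 4 treats unbounded data, and Section 5 returns to the financial problem. Three technical proofs are in the appendix.

\section{The model and preliminaries}
Let $W$ be a $d$-dimensional Brownian motion and $N$ an independent Poisson random measure on $(0,T]\times(\R\setminus\{0\})$ with intensity $dt\,n(dx)$, where $n$ is any $\sigma$-finite measure. The compensated measure is $\tilde N$, and $(\F_t)$ is the completed natural filtration. We write $n(v)=\int v\,dn$, and $\|\cdot\|$ for the norm of $L^2(n)$. Points of $\HH=\R\times\R^d\times L^2(n)$ are written $\zeta=(y,z,u)$, with $|\zeta|=|y|+|z|+\|u\|$. Generators are measurable for the product of the predictable $\sigma$-field and the Borel field of $\HH$; we often omit their argument $t$. Relations between predictable objects hold almost everywhere. For $\gamma>0$ put
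\[
j_\gamma(s)=\frac{e^{\gamma s}-1-\gamma s}{\gamma},\qquad |u|_\gamma=n(j_\gamma(u)),\qquad q_\gamma(z,u)=\frac\gamma2|z|^2+|u|_\gamma .
\]
These quantities are nonnegative and nondecreasing in $\gamma$. The letters $C$ and $\varepsilon$ denote positive constants which may change from line to line.

\subsection{Preliminaries about BSDEs}
Let $\X$ be the set of processes
\[
X=X_0-A^X+Z^X\cdot W+U^X\cdot\tilde N,\qquad \int_0^T(|Z^X_t|^2+\|U^X_t\|^2)\,dt<\infty\ \text{ a.s.},
\]
with $A^X$ predictable, c\`adl\`ag and of finite variation. By predictable representation \cite[III.4]{JS}, $\X$ contains all bounded semimartingales. We set
\[
\Theta^X_t=(X_{t-},Z^X_t,U^X_t),\qquad \hat X_t(x)=X_{t-}+U_t^X(x).
\]
At each atom $(t,x)$ of $N$ we have $X_t=\hat X_t(x)$. By the compensation formula, a predictable relation holds $d\PP\,dt\,dn$-a.e.\ if and only if it holds a.s.\ at all atoms. In particular $X\le X'$ implies $\hat X\le\hat X'$. If $A^X$ is continuous, then $X$ jumps only at atoms, hence not at predictable times.

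We write $\dot A^X$ for the density of the absolutely continuous part of $A^X$. The notation $dA^X\ge k_t\,dt$ means that the singular part is nondecreasing and $\dot A^X\ge k$. A \emph{solution} of \eqref{bsde} is a process $Y\in\X$ with $Y_T=B$ and $dA^Y=f(\Theta^Y)dt$.

Call a generator $g$ \emph{regular} if it is Lipschitz on $\HH$ uniformly in $(\omega,t)$, satisfies \eqref{M} for $0\le v\in L^1(n)\cap L^2(n)$, and $|g|\le\ell'$ for a process $\ell'$ with $\int_0^T\ell'dt$ bounded. For bounded $\F_t$-measurable $\eta$, the BSDE on $[0,t]$ with data $(g,\eta)$ then has a unique square integrable solution $s\mapsto\Eg^g_{s,t}(\eta)$. It is bounded, and continuous in $\eta$ for the $L^2$ norm \cite{TL,BBP}. A bounded $X\in\X$ is a \emph{$g$-supersolution} if $dA^X\ge g(\Theta^X)dt$. The next lemma is a version of results of \cite{GS} and \cite{Peng}, and is proved in Appendix A1.

\begin{lemma}\label{comp}
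Let $g$ be regular and let $X$ be bounded, adapted and c\`adl\`ag.
\begin{enumerate}
\item[(i)] If $X$ is a $g$-supersolution and $\eta\le X_t$, then $\Eg^g_{s,t}(\eta)\le X_s$ for $s\le t$.
\item[(ii)] If $\Eg^g_{s,t}(X_t)\le X_s$ for all $s<t$, then $X$ is a $g$-supersolution.
\end{enumerate}
\end{lemma}

\subsection{Changes of variable}
For $\zeta=(y,z,u)$ and $w\in L^2(n)$ with $w-u\in L^1(n)$, set
\[
f[\zeta;w]=f(y,z,w)+n(w-u).
\]
Between jumps, a process with jump sizes $u$ and $\dot A=f[\zeta;w]$ moves like a solution with jump sizes $w$.

Let $\phi$ be of class $C^2$ with $\phi'>0$. Put $R_\phi(y,u)=\phi(y+u)-\phi(y)-\phi'(y)u$ and
\begin{gather*}
\Phi(y,z,u)=\big(\phi(y),\,\phi'(y)z,\,\phi(y+u)-\phi(y)\big),\\
f^\phi(\Phi(\zeta))=\phi'(y)f(\zeta)-\tfrac12\phi''(y)|z|^2-n(R_\phi(y,u)).
\end{gather*}
Let $X\in\X$, and suppose that $X$ is bounded or that $\phi',\phi''$ are bounded. By It\^o's formula, $\Theta^{\phi(X)}=\Phi(\Theta^X)$, the singular part of $dA^{\phi(X)}$ is a positive multiple of that of $dA^X$, and
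\begin{equation}\label{ito}
\dot A^{\phi(X)}=\phi'(X_-)\dot A^X-\tfrac12\phi''(X_-)|Z^X|^2-n(R_\phi(X_-,U^X)).
\end{equation}
Since $\phi(y+w)-\phi(y+u)=\phi'(y)(w-u)+R_\phi(y,w)-R_\phi(y,u)$, it follows that
\begin{equation}\label{inv}
\dot A^{\phi(X)}-f^\phi\big[\Theta^{\phi(X)};\phi(X_-+w)-\phi(X_-)\big]=\phi'(X_-)\big(\dot A^X-f[\Theta^X;w]\big).
\end{equation}

\section{The quadratic BSDE with jumps}
\subsection{Main assumptions}
Fix $\gamma,\gamma'>0$, $c\ge0$ and a predictable process $\ell\ge0$. Put $L_t=\int_0^te^{cs}\ell_s\,ds$ and
\[
\mathcal U=\{u\in L^2(n):|u|_\gamma+|-u|_{\gamma'}<\infty\}.
\]
The generator need only be defined for $u\in\mathcal U$. The first two assumptions are made for a.e.\ $(\omega,t)$.
\begin{enumerate}
\item[$(H_1)$] \emph{Continuity.} We have $f(t,\zeta_i)\to f(t,\zeta)$ whenever $\zeta_i\to\zeta$ in $\HH$ and $h_1-C\le u_i\le h_2+C$ for some constant $C$ and some $h_1,h_2\in\mathcal U$.
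\item[$(H_2)$] \emph{Growth.} $\ -\ell_t-c|y|-q_{\gamma'}(-z,-u)\le f(t,y,z,u)\le\ell_t+c|y|+q_\gamma(z,u)$.
\item[$(H_3)$] \emph{Integrability.} $\ \E\exp\big(\gamma(e^{cT}B^++L_T)\big)+\E\exp\big(\gamma'(e^{cT}B^-+L_T)\big)<\infty$.
\end{enumerate}
Assumption $(H_1)$ is weaker than continuity on $\HH$, and it is satisfied by $q_\gamma$.

\subsection{Theoretical results}
\begin{theorem}\label{main}
Under $(H_1)$--$(H_3)$, the BSDE \eqref{bsde} has a solution $(Y,Z,U)$ such that $\E\int_0^T(|Z_t|^2+\|U_t\|^2)dt<\infty$ and $\underline Y\le Y\le\overline Y$, where
\begin{align*}
\overline Y_t&=e^{-ct}\Big(\frac1\gamma\log\E\big[e^{\gamma(e^{cT}B^++L_T)}\,\big|\,\F_t\big]-L_t\Big),\\
\underline Y_t&=-e^{-ct}\Big(\frac1{\gamma'}\log\E\big[e^{\gamma'(e^{cT}B^-+L_T)}\,\big|\,\F_t\big]-L_t\Big).
\end{align*}
In particular $e^{\gamma Y}$ and $e^{-\gamma'Y}$ are of class (D), and $Y$ is bounded if $B$ and $L_T$ are.
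\end{theorem}

The exponent cannot be lowered. Indeed, if $f=q_\gamma$ and $Y$ is a solution, then $e^{\gamma Y}$ is a positive local martingale, so $\E e^{\gamma B}<\infty$. The same holds for $\gamma'$ by symmetry.

We deduce Theorem \ref{main} from an existence result between barriers. For $a\le b$ in $\X$, let
\[
D_t(a,b)=\{(y,z,u)\in\HH:\ a_{t-}\le y\le b_{t-},\ \hat a_t\le y+u\le\hat b_t\}.
\]
This set is closed and convex, and it contains $\Theta^X_t$ if $X\in\X$ and $a\le X\le b$. On it we define
\begin{align*}
\oF^a(t,\zeta)&=\sup\{f[\zeta;w]:\ w-u\in L^1(n),\ \hat a_t-y\le w\le u\},\\
\uF^b(t,\zeta)&=\inf\{f[\zeta;w]:\ w-u\in L^1(n),\ u\le w\le\hat b_t-y\}.
\end{align*}
Thus $\uF^b\le f\le\oF^a$, with equality under \eqref{M}. Directly from the definition, $\oF^a$ satisfies \eqref{M} on $D_t(a,b)$. Also, $\oF^a$ decreases when $a$ increases, and $\uF^b$ increases when $b$ decreases.

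\begin{definition}
A pair $a\le b$ in $\X$ is an \emph{enclosure} if
\[
dA^b\ge\oF^a(\Theta^b)\,dt\qquad\text{and}\qquad dA^a\le\uF^b(\Theta^a)\,dt .
\]
It is \emph{minimal} if there is no other enclosure $(a',b')$ with $a\le a'\le b'\le b$, $a'_T=a_T$ and $b'_T=b_T$.
\end{definition}

\begin{theorem}\label{barrier}
Let $(a^0,b^0)$ be a bounded enclosure, and let $f(t,\cdot)$ be continuous on $D_t(a^0,b^0)$. Suppose there are stopping times $T_m\uparrow T$, with $T_m=T$ for large $m$ a.s., constants $\gamma_m>0$, and a predictable $\ell\ge0$ with $\int_0^T\ell\,dt<\infty$ a.s., such that
\begin{equation}\tag{G}\label{G}
-\ell_t-q_{\gamma_m}(-z,-u)\le f(t,\zeta)\le\ell_t+q_{\gamma_m}(z,u)\qquad\text{for }t\le T_m,\ \zeta\in D_t(a^0,b^0).
\end{equation}
Then, whenever $a^0_T\le B\le b^0_T$, the BSDE \eqref{bsde} has a solution with $a^0\le Y\le b^0$.
\end{theorem}

\begin{remark}\label{var}
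Take $f=\frac12\|u\|^2$ and $0\le B\le M$. If $M<2$, the constants $(0,M)$ form an enclosure. Moreover \eqref{G} holds for large $\gamma$, because $j_\gamma(s)/s^2$ increases in $s$ and $j_\gamma(-M)/M^2\to1/M$. So a solution exists, although \eqref{M} fails on $D_t(0,M)$ once $M>1$.

The threshold $2$ is sharp. Let $M>2$, let $n$ have mass $1$, and let $B=M\one_{\{N\text{ has no atom}\}}$. A bounded solution has bounded $U$, so it solves a Lipschitz BSDE obtained by truncating $u$. By uniqueness it vanishes after the first atom and equals $y(t)$ before it, where $y'=y-y^2/2$ and $y(T)=M$. This equation explodes backward in time, so there is no bounded solution for large $T$. Hence the growth condition in $u$ cannot be replaced by plain quadratic growth.
\end{remark}

\subsection{Proof of the existence result between barriers}
All enclosures in this subsection lie between $a^0$ and $b^0$. The proof has five steps.
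\begin{itemize}
\item Step 1 makes some reductions and approximates $\oF^a$ by regular generators.
\item Step 2 constructs a minimal enclosure $(a,b)$.
\item Step 3 approximates $a$ and $b$ from inside by barriers at which a solution can be steered inward by changing its jumps.
\item Step 4 uses these barriers to construct solutions forward in time.
\item Step 5 concludes that $a=b$.
\end{itemize}

\subsubsection{Step 1: reductions and first approximation}
\paragraph{Symmetry.} Replacing $f(\zeta)$ by $-f(-\zeta)$ and $(a,b)$ by $(-b,-a)$ preserves all assumptions. So every statement about $b$ has a counterpart for $a$.

\paragraph{Stopping.} We may assume $\int_0^{T_m}\ell\,dt\le m$. The \emph{stopped problem} has generator $f\one_{\{t\le T_m\}}$. It falls under the \emph{uniform case}, in which \eqref{G} holds on $[0,T]$ with a single constant $\gamma$ and $\int_0^T\ell\,dt$ is bounded. Stopping an enclosure at $T_m$ gives an enclosure for the stopped problem.

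Stopping also preserves minimality. Let $(a',b')$ be an enclosure inside the stopped pair, with the same terminal values. After $T_m$, the process $b'$ is a supermartingale which is at most $b_{T_m}$ and ends at $b_{T_m}$, so it equals $b_{T_m}$. The same holds for $a'$. Hence $(a',b')$ can be continued by $(a,b)$ after $T_m$, and it coincides with $(a,b)$ on $[0,T_m]$ if $(a,b)$ is minimal.

\paragraph{One-sided bounds.} In the uniform case, let $\phi$ be an increasing $C^2$ diffeomorphism of $\R$ which equals $-e^{-\gamma y}$ on an interval containing the values of $a^0$ and $b^0$. Then
\[
f^\phi(\Phi(\zeta))=\phi'(y)\big(f(\zeta)+q_\gamma(-z,-u)\big)\ge-C\ell_t .
\]
With $e^{\gamma y}$ in place of $-e^{-\gamma y}$ we get $f^\phi\le C\ell_t$. The map $\Phi$ is a homeomorphism from $D_t(a^0,b^0)$ onto $D_t(\phi(a^0),\phi(b^0))$, and $f^\phi$ is continuous. By \eqref{inv}, enclosures correspond to enclosures. So, after a change of variable and a change of $\ell$, we may assume either $f\ge-\ell$ or $f\le\ell$ in place of \eqref{G}.

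The following lemma is proved in Appendix A2.

\begin{lemma}\label{approx}
Suppose $f\ge-\ell$, with $\int_0^T\ell\,dt$ bounded. Let $a\in\X$ with $a^0\le a\le b^0$, and write $D_t=D_t(a,b^0)$.
\begin{enumerate}
\item[(i)] There is a sequence $(v_i)$ in $L^1_+(n)$ such that $\oF^a(\zeta)=\sup_if[\zeta;u-v_i\wedge(y+u-\hat a_t)]$ on $D_t$.
\item[(ii)] There is a nondecreasing sequence of regular generators $g_k$ such that $g_k$ is $k$-Lipschitz, $g_k\uparrow\oF^a$ on $D_t$, and $g_k(t,\zeta)\ge-\ell_t+k\min\{1,(a_{t-}-y)^+\}$ on $\HH$.
\end{enumerate}
\end{lemma}

\subsubsection{Step 2: a minimal enclosure}
\begin{lemma}\label{min}
There is a minimal enclosure $(a,b)$ with $a_T=b_T=B$.
\end{lemma}
\begin{proof}
Since $\F_{T-}=\F_T$, replacing $a^0_T$ and $b^0_T$ by $B$ adds predictable jumps of the permitted signs. This gives an enclosure $(a^1,b^1)$ ending at $B$. Given $(a^i,b^i)$, choose inside it an enclosure $(a^{i+1},b^{i+1})$ which minimizes $\E\int_0^T(b-a)dt$ up to $1/i$. It suffices to find an enclosure inside all the $(a^i,b^i)$. Such an enclosure is minimal, since any smaller one has the same value of this integral.

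Let $b^\infty=\inf_ib^i$. Stop at $T_m$ and change variable so that $f\ge-\ell$. Then the stopped processes $b^i-\int\ell\,dt$ are bounded supermartingales, and so is their limit. Since $T_m=T$ eventually, $b^\infty$ has one-sided limits along the rationals on all of $[0,T]$. Define $b_t$ as its right limit for $t<T$, and $b_T=B$. Define $a$ symmetrically. These processes are adapted and c\`adl\`ag, and $a^i\le a\le b\le b^i$.

Let $g$ be regular and vanish after $T_m$, and suppose that all the stopped $b^i$ are $g$-supersolutions. We claim that the stopped $b$ is one too. By Lemma \ref{comp}(i),
\[
b^i_{r\wedge T_m}\ge\Eg^g_{r,t}(b_{t\wedge T_m}),\qquad r\le t .
\]
Let $i\to\infty$, then $r\downarrow s$ along the rationals. This gives $b_{s\wedge T_m}\ge\Eg^g_{s,t}(b_{t\wedge T_m})$ on $\{s<T_m\}$. On $\{s\ge T_m\}$ both sides equal $b_{T_m}$. Lemma \ref{comp}(ii) proves the claim.

Taking $g=-\ell\one_{\{t\le T_m\}}$ for each $m$ shows that $b\in\X$, and by symmetry $a\in\X$. Next take $g=g_k\one_{\{t\le T_m\}}$, with $g_k$ associated with $a$ by Lemma \ref{approx}. This choice is allowed because $\Theta^{b^i}\in D(a,b^0)$ and $g_k\le\oF^a\le\oF^{a^i}$ at that point. Letting $k\to\infty$ gives $dA^b\ge\oF^a(\Theta^b)dt$ on $(0,T_m]$, for every $m$. The inequality for $a$ is symmetric.
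\end{proof}

In Steps 3 and 4 we are in the uniform case, and $(a,b)$ is any minimal enclosure.

\subsubsection{Step 3: the inner barriers}
\begin{lemma}\label{ac}
The processes $A^a$ and $A^b$ are absolutely continuous.
\end{lemma}
\begin{proof}
Change variable so that $f\le\ell$. Then $\uF^b\le\oF^a\le\ell$. Fix $s$, and let $X_t=\E[b_s+\int_t^s\ell\,dr\,|\,\F_t]$ for $t\le s$ and $X_t=b_t$ for $t\ge s$. Since $a+\int\ell\,dt$ is a submartingale, $a\le X$. Put $b'=b\wedge X=b-(b-X)^+$. Tanaka's formula gives the following on $(0,s]$.
\begin{itemize}
\item On $\{b_->X_-\}$ we have $dA^{b'}\ge dA^X=\ell\,dt\ge\oF^a(\Theta^{b'})dt$.
\item On $\{b_-\le X_-\}$ the function $v=(\hat b-\hat X)^+$ is in $L^1(n)$, and $\Theta^{b'}=(b_-,Z^b,U^b-v)$. Moreover $dA^{b'}\ge dA^b+n(v)dt\ge\oF^a(\Theta^{b'})dt$, by \eqref{M} for $\oF^a$.
\end{itemize}
Hence $(a,b')$ is an enclosure, and minimality gives $b\le X$. As $s$ is arbitrary, $b+\int\ell\,dt$ is a submartingale, that is, $dA^b\le\ell\,dt$. The singular part of $A^b$ is also nondecreasing, so it vanishes. The statement for $a$ is symmetric.
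\end{proof}

\begin{lemma}\label{inner}
There are a uniformly bounded nondecreasing sequence $b^k\in\X$, with $A^{b^k}$ absolutely continuous, and a predictable $\kappa\ge0$ with $\int_0^T\kappa\,dt<\infty$ a.s., with the following properties.
\begin{enumerate}
\item[(i)] Almost surely, $b^k_t<b_t$ and $b^k_t\uparrow b_t$ for all $t$.
\item[(ii)] For all $k$, $\ |Z^{b^k}|^2+\|U^{b^k}\|^2+(\dot A^{b^k})^-\le\kappa$.
\item[(iii)] On $\{b^k_->a_-\}$ there is a predictable function $P^k_t(x)$ with $\hat a\le P^k\le\hat b^k\vee\hat a$ and
\[
\dot A^{b^k}<f[\Theta^{b^k};P^k-b^k_-],\qquad n(|P^k-\hat b^k|)\le\frac{\kappa}{(b^k_--a_-)^2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Change variable so that $f\ge-\ell$. With $g_k$ from Lemma \ref{approx}, let
\[
g_k'=g_k-1/k,\qquad b^k_t=\Eg^{g'_k}_{t,T}(b_T-k^{-2}).
\]
Since $g_k$ is $k$-Lipschitz, $b-k^{-2}$ is a $g_k'$-supersolution. By Lemma \ref{comp}(i), $b^k\le b-k^{-2}$ and $b^k\le b^{k+1}$.

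\emph{Proof of (i).} The processes $b^k-\int(\ell+1)dt$ are supermartingales. An increasing limit of uniformly bounded c\`adl\`ag supermartingales is c\`adl\`ag \cite[VI.18]{DM}, so $b^\infty=\sup_kb^k$ is c\`adl\`ag. For $i\ge k$, the process $b^i$ is a $g'_k$-supersolution. By Lemma \ref{comp} and the continuity of $\Eg^{g_k'}$, so is $b^\infty$.

The expectations $\E\int_0^Tg'_k(\Theta^{b^k})dt=b^k_0-\E b^k_T$ are bounded. The lower bound on $g_k$ therefore gives $b^\infty\ge a$. Letting $k\to\infty$, we get $dA^{b^\infty}\ge\oF^a(\Theta^{b^\infty})dt$. Thus $(a,b^\infty)$ is an enclosure with $b^\infty_T=b_T$, and minimality gives $b^\infty=b$.

\emph{Proof of (ii).} We have $\dot A^{b^k}\ge-\ell-1$. It\^o's formula for $(b-b^k)^2$ and Lemma \ref{ac} give
\[
\E\int_0^T\big(|Z^b-Z^{b^k}|^2+\|U^b-U^{b^k}\|^2\big)dt\le k^{-4}+2\E\int_0^T(b-b^k)(\dot A^b+\ell+1)\,dt .
\]
The right side tends to $0$ by dominated convergence. Passing to a subsequence along which it is summable, we obtain (ii). We also take $\kappa\ge\ell+\|U^a\|^2$.

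\emph{Proof of (iii).} On $\{b^k_->a_-\}$ let $v=(\hat a-\hat b^k)^+$. This function is bounded, and it vanishes unless $|U^{b^k}-U^a|>b^k_--a_-$. Hence
\begin{equation}\label{vbound}
n(v)\le C\kappa\,(b^k_--a_-)^{-2}.
\end{equation}
The point $\zeta=(b^k_-,Z^{b^k},U^{b^k}+v)$ lies in $D(a,b)$, and
\[
\dot A^{b^k}<g_k(\Theta^{b^k})\le g_k(\zeta)+n(v)\le\oF^a(\zeta)+n(v).
\]
Choose the first index in Lemma \ref{approx}(i) which keeps this inequality strict. This defines $P^k$, with $P^k-\hat b^k\in L^1(n)$ and all the properties in (iii) except the last bound.

We now return to the original variable. By \eqref{ito} and \eqref{inv}, everything proved so far persists, including \eqref{vbound}, with a larger $\kappa$. Write $U=U^{b^k}$ and $w=P^k-b^k_-$. By \eqref{G},
\[
\dot A^{b^k}<\ell+q_\gamma(Z^{b^k},w)+n(w-U)=\ell+q_\gamma(Z^{b^k},U)+\gamma^{-1}n(e^{\gamma w}-e^{\gamma U}).
\]
The functions $w$ and $U$ are uniformly bounded, and $(w-U)^+=(\hat a-\hat b^k)^+$. So $n((U-w)^+)\le C\kappa+Cn((w-U)^+)$. Together with \eqref{vbound}, this gives the last bound after enlarging $\kappa$.
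\end{proof}

By symmetry there are $a^k\downarrow a$ with $a^k>a$. On $\{a^k_-<b_-\}$ they come with functions $Q^k$ such that
\[
\hat a^k\wedge\hat b\le Q^k\le\hat b,\qquad \dot A^{a^k}>f[\Theta^{a^k};Q^k-a^k_-],
\]
and the analogous bounds hold. We use the same $\kappa$ for both sequences.

\subsubsection{Step 4: the forward construction}
Let $I_t$ be the open interval $(a_t,b_t)$ if $a_t<b_t$, and the point $\{a_t\}$ otherwise.

\begin{lemma}\label{forward}
Let $\sigma\le T$ be a stopping time and let $\eta\in I_\sigma$ be $\F_\sigma$-measurable. There are a stopping time $\tau\in[\sigma,T]$ and a solution of
\[
dY=-f(\Theta^Y)dt+Z^YdW+\int U^Yd\tilde N\quad\text{on }[\sigma,\tau],\qquad Y_\sigma=\eta,
\]
such that $Y_t\in I_t$ on $[\sigma,\tau]$ and, almost surely, $\tau=T$ or $a_\tau=b_\tau$.
\end{lemma}

The proof uses an elementary fact, proved in Appendix A3.

\begin{lemma}\label{ode}
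Let $S^0,S$ be adapted nondecreasing pure jump processes with $0\le\Delta S^0\le\Delta S\le1/3$. Let $h_t(\lambda)$ be predictable and continuous in $\lambda\in[0,1]$, with $h_t(1)\le0\le h_t(0)$ and $\int_0^T\sup_\lambda|h_t(\lambda)|dt<\infty$. From any stopping time and any measurable initial value in $[0,1]$, the equation
\[
d\lambda_t=h_t(\lambda_t)\,dt+dS^0_t-\lambda_{t-}\,dS_t
\]
has an adapted solution with values in $[0,1]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{forward}]
\emph{Preparation.} Let $\delta^k=b^k-a^k$, so that $\delta^k\uparrow b-a$. On $\{\delta^k_->0\}$ both $P^k$ and $Q^k$ are defined. There we set
\[
G^k_t=\big\{x:\ |U^{\delta^k}_t(x)|+|P^k_t(x)-\hat b^k_t(x)|+|Q^k_t(x)-\hat a^k_t(x)|>\delta^k_{t-}/4\big\}.
\]
Lemma \ref{inner} and Chebyshev's inequality give, with $C$ independent of $k$,
\begin{equation}\label{rate}
n(G^k_t)\le C\kappa_t\,(\delta^k_{t-})^{-3}.
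\end{equation}
On $G^k_t$, replace $P^k$ by $(1-1/i)P^k+(\hat a+\hat b)/(2i)$, and do the same for $Q^k$. Since $n(G^k_t)<\infty$ and $f$ is continuous, the two strict inequalities for $\dot A^{b^k}$ and $\dot A^{a^k}$ survive for large $i$. We take the least such $i=i(\omega,t)$, and leave $G^k$ unchanged. Now, at each atom $(t,x)$ with $x\in G^k_t$,
\begin{equation}\label{land}
P^k_t(x)\in I_t\quad\text{and}\quad Q^k_t(x)\in I_t .
\end{equation}
Put $p=\hat b^k-P^k$ and $r=Q^k-\hat a^k$. They are bounded, and $n(|p|+|r|)\le C\kappa(\delta^k_-)^{-3}$. Off $G^k$ we have $\hat\delta^k\ge\frac34\delta^k_->0$, hence $\hat a\le\hat a^k<\hat b^k\le\hat b$. Therefore
\begin{equation}\label{small}
p\ge0,\qquad r\ge0,\qquad p+r\le\hat\delta^k/3\qquad\text{off }G^k .
\end{equation}

\emph{One stage.} Fix $k$, and work on the event where $\sigma<T$, $a^k_\sigma\le Y_\sigma\le b^k_\sigma$ and $\delta^k_\sigma>1/k$. Let $\bar\sigma=\inf\{t>\sigma:\delta^k_t\le1/k\}\wedge T$, so that $\delta^k_-\ge1/k$ on $(\sigma,\bar\sigma]$. Let $\sigma'$ be the time of the first atom of $N$ in $G^k$ during $(\sigma,\bar\sigma]$, or $\bar\sigma$ if there is none. By \eqref{rate}, $\sigma'>\sigma$.

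For $\lambda\in[0,1]$ and $t\in(\sigma,\bar\sigma]$, define
\begin{align*}
v(\lambda)&=(1-\lambda)r-\lambda p,\\
\zeta(\lambda)&=\lambda\Theta^{b^k}+(1-\lambda)\Theta^{a^k}+(0,0,v(\lambda)),\\
\delta^k_-\,h(\lambda)&=\lambda\dot A^{b^k}+(1-\lambda)\dot A^{a^k}-f(\zeta(\lambda))-n(v(\lambda)).
\end{align*}
The points $\zeta(1)=(b^k_-,Z^{b^k},P^k-b^k_-)$ and $\zeta(0)=(a^k_-,Z^{a^k},Q^k-a^k_-)$ lie in $D(a,b)$. By convexity, so does $\zeta(\lambda)$. Thus $h$ is continuous in $\lambda$, and $\sup_\lambda|h|$ is integrable on $(\sigma,\bar\sigma]$ by \eqref{G}. The two strict inequalities say exactly that $h(1)<0<h(0)$.

By \eqref{small} and Lemma \ref{ode}, there is an adapted $[0,1]$-valued solution on $[\sigma,\bar\sigma]$ of
\[
d\lambda_t=h_t(\lambda_t)\,dt+\int_{(G^k_t)^c}\frac{v_t(\lambda_{t-})(x)}{\hat\delta^k_t(x)}\,N(dt,dx),\qquad\lambda_\sigma=\frac{Y_\sigma-a^k_\sigma}{\delta^k_\sigma}.
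\]
On $[\sigma,\sigma']$ set
\[
Y_t=a^k_t+\lambda_t\delta^k_t+\int_\sigma^t\!\!\int_{G^k_s}v_s(\lambda_{s-})(x)\,N(ds,dx).
\]
The last term vanishes before $\sigma'$. Since $\lambda$ has finite variation, $d(\lambda\delta^k)=\lambda_-d\delta^k+\delta^kd\lambda$. Hence
\[
dY=\lambda_-\,db^k+(1-\lambda_-)\,da^k+\big(\delta^k_-h(\lambda_-)+n(v(\lambda_-))\big)dt+\int v(\lambda_-)\,d\tilde N .
\]
This means that $\Theta^Y=\zeta(\lambda_-)$ and $dA^Y=f(\Theta^Y)dt$, so $Y$ solves the equation on $[\sigma,\sigma']$.

If $\sigma'$ is the time of an atom in $G^k$, then $Y_{\sigma'}$ is a convex combination of the values of $P^k$ and $Q^k$ at this atom. It lies in $I_{\sigma'}$ by \eqref{land}. At every other time of $[\sigma,\sigma']$ we have $\delta^k_t>0$ and $Y_t\in[a^k_t,b^k_t]\subset I_t$.

\emph{Iteration.} Start from $\sigma_0=\sigma$, $Y_\sigma=\eta$ and $k_{-1}=0$. If $\sigma_i=T$ or $a_{\sigma_i}=b_{\sigma_i}$, stop, and give all later $\sigma_j$ the value $\sigma_i$. Otherwise $a_{\sigma_i}<Y_{\sigma_i}<b_{\sigma_i}$. There is then a least $k_i>k_{i-1}$ for which a stage can start at $\sigma_i$, and it is $\F_{\sigma_i}$-measurable. Run that stage and call its end $\sigma_{i+1}$. Let $\tau=\lim\sigma_i$.

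Consider the event $\Omega_\infty$ on which we never stop. There $\sigma_i$ increases strictly to $\tau$, so the restriction of $\tau$ to $\Omega_\infty$ is predictable. Hence $a$, $b$ and all the $a^k,b^k$ are continuous at $\tau$ on $\Omega_\infty$.

Suppose that $a_\tau<b_\tau$ at a point of $\Omega_\infty$. Then some $\delta^k$ is at least some $\varepsilon>0$ on a left neighbourhood of $\tau$. For all large $i$ we therefore have $\delta^{k_i}\ge\varepsilon>1/k_i$ on $[\sigma_i,\tau]$, so stage $i$ ends with an atom in $G^{k_i}$. Thus the predictable set
\[
G=\bigcup_i\{(t,x):\sigma_i<t\le\sigma_{i+1},\ x\in G^{k_i}_t\}
\]
contains infinitely many atoms. But $\int_0^Tn(G_t)dt<\infty$ at this point, by \eqref{rate}. A counting process is a.s.\ finite where its compensator is finite, so this happens with probability zero. Hence $a_\tau=b_\tau$ a.s.\ on $\Omega_\infty$. There $Y_t\to a_\tau$ as $t\uparrow\tau$, and we set $Y_\tau=a_\tau$.

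It remains to extend the equation to time $\tau$. By \eqref{G}, the drift of $e^{2\gamma Y}$ on $[\sigma,\sigma_i]$ is
\[
2\gamma e^{2\gamma Y}\big(q_{2\gamma}(Z^Y,U^Y)-f(\Theta^Y)\big)\ge\varepsilon\big(|Z^Y|^2+\|U^Y\|^2\big)-C\ell .
\]
Here we used $j_{2\gamma}(s)-j_\gamma(s)=(e^{\gamma s}-1)^2/(2\gamma)$ and the boundedness of $Y$. Hence $\E\int_\sigma^\tau(|Z^Y|^2+\|U^Y\|^2)dt<\infty$, and $f(\Theta^Y)$ is integrable on $[\sigma,\tau]$. The stochastic integrals do not jump at $\tau$ on $\Omega_\infty$, so we may let $i\to\infty$ in the equation.
\end{proof}

\subsubsection{Step 5: conclusion}
Let $(a,b)$ be given by Lemma \ref{min}. Fix $t_0<T$ and set $Y_{t_0}=(a_{t_0}+b_{t_0})/2$. Apply Lemma \ref{forward} successively to the problems stopped at $T_1,T_2,\dots$. Each time, start from the point already reached if it comes before $T_m$, and keep only the part of the solution up to $T_m$. Since $T_m=T$ eventually and $a_T=b_T$, after finitely many steps we reach a stopping time $\tau$ with $a_\tau=b_\tau$. We obtain a solution $Y$ on $[t_0,\tau]$ with $a\le Y\le b$.

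Define $(a',b')=(Y,Y)$ on $[t_0,\tau]$ and $(a',b')=(a,b)$ elsewhere. On $(t_0,\tau]$ we have $\oF^{a'}=\uF^{b'}=f$ at $\Theta^Y$. At the deterministic time $t_0$, the process $b'$ has an extra downward jump and $a'$ an extra upward jump, and both are permitted. There is no extra jump at $\tau$. So $(a',b')$ is an enclosure, and minimality gives $a_{t_0}=b_{t_0}$.

As $t_0$ is arbitrary, $a=b$. The two inequalities defining an enclosure now read $dA^b=f(\Theta^b)dt$. This proves Theorem \ref{barrier}.\qed

\section{Existence under the critical moment condition}
We prove Theorem \ref{main}. In this section $a=\underline Y$ and $b=\overline Y$. Thus $a\le0\le b$ and $a_T\le B\le b_T$.

\paragraph{Step 1: the barriers form an enclosure.}
Apply predictable representation and It\^o's formula to the logarithm of the martingale defining $b$. Since this martingale is at least $1$, we get $b\in\X$, with $A^b$ absolutely continuous and
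\begin{equation}\label{bdrift}
\dot A^b=cb+\ell+e^{-ct}q_\gamma(e^{ct}Z^b,e^{ct}U^b)\ge cb+\ell+q_\gamma(Z^b,U^b).
\end{equation}
The inequality follows from convexity. Moreover $U^b\ge-b_-$, so $|U^b|_\gamma+|-U^b|_{\gamma'}$ is a.s.\ integrable in time. The generator $q_\gamma$ satisfies \eqref{M}. Hence $(H_2)$ and \eqref{bdrift} give $\dot A^b\ge\oF^a(\Theta^b)$. The statements for $a$ are symmetric.

\paragraph{Step 2: reduction to bounded barriers.}
Let $\rho_t=1+|a_{t-}|+|b_{t-}|$ and $J_t=\{|U^a_t|\vee|U^b_t|>1\}$. For $\zeta\in D_t(a,b)$ we have
\[
|y|\le\rho_t,\qquad U^a_t-\rho_t\le u\le U^b_t+\rho_t,\qquad |y+u|\le\rho_t\ \text{ off }J_t .
\]
So $u\in\mathcal U$, and $f(t,\cdot)$ is continuous on $D_t(a,b)$ by $(H_1)$. By Step 1, there is a predictable $\mu$ with $\int_0^T\mu\,dt<\infty$ a.s.\ and
\begin{equation}\label{mu}
n\big(\one_{J_t}(1+e^{\gamma u}+e^{-\gamma'u})\big)\le\mu_t\qquad\text{on }D_t(a,b).
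\end{equation}

Take $\phi=\arctan$. It is bi-Lipschitz on $[-\rho_t,\rho_t]$, and on the set $J_t$, which has finite measure, we can use dominated convergence. It follows that $\Phi$ is a homeomorphism from $D_t(a,b)$ onto $D_t(\phi(a),\phi(b))$, and that $f^\phi$ is continuous there. For the same reason, $w-u\in L^1(n)$ if and only if $\phi(y+w)-\phi(y+u)\in L^1(n)$. By \eqref{inv}, $(\phi(a),\phi(b))$ is a bounded enclosure for $f^\phi$.

We check \eqref{G}. Fix $(\omega,t)$, and let $K=(1+\gamma+\gamma')(1+\rho_t^2)$ and $\chi=e^{K\phi}$. Writing $\Phi(\zeta)=(\tilde y,\tilde z,\tilde u)$, a direct computation gives
\[
Ke^{K\tilde y}\big(q_K(\tilde z,\tilde u)-f^\phi(\Phi(\zeta))\big)=\tfrac12\chi''(y)|z|^2+n(R_\chi(y,u))-\chi'(y)f(\zeta).
\]
On $[-\rho_t,\rho_t]$ we have $\chi''/\chi'=K\phi'+\phi''/\phi'\ge\gamma$, so $\chi$ is a convex function of $e^{\gamma y}$ there. Hence $R_\chi(y,u)\ge\chi'(y)j_\gamma(u)$ off $J_t$. On $J_t$ we use
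\[
R_\chi(y,u)-\chi'(y)j_\gamma(u)\ge-\chi(y)-\chi'(y)e^{\gamma u}/\gamma .
\]
With $(H_2)$ and \eqref{mu}, this yields
\[
f^\phi(\Phi(\zeta))\le q_K(\tilde z,\tilde u)+\ell_t+c\rho_t+(1+1/\gamma)\mu_t .
\]
The lower bound is symmetric. So \eqref{G} holds with $T_m=\inf\{t:|a_t|+|b_t|\ge m\}\wedge T$.

Theorem \ref{barrier} gives a solution $\tilde Y$ for the data $(f^\phi,\phi(B))$, between $\phi(a)$ and $\phi(b)$. Then $Y=\tan\tilde Y$ is a semimartingale between $a$ and $b$. By \eqref{mu}, the integrands $Z,U$ given by $\Phi^{-1}(\Theta^{\tilde Y})$ are a.s.\ square integrable in time. So $Y\in\X$, and \eqref{ito} shows that $Y$ solves \eqref{bsde}.

\paragraph{Step 3: square integrability.}
Define $\varphi\ge0$ by $\varphi(0)=\varphi'(0)=0$ and
\[
\varphi''(y)=1+|y|+\gamma\varphi'(y)^++\gamma'\varphi'(y)^- .
\]
Then $\varphi+|\varphi'|$ is at most $Ce^{\gamma y}$ for $y\ge0$, and at most $Ce^{-\gamma'y}$ for $y\le0$. Since $\varphi''-\gamma\varphi'\ge1+|y|$ everywhere, we have for real $y,u$
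\[
R_\varphi(y,u)-\varphi'(y)j_\gamma(u)=\int_0^u(\varphi''-\gamma\varphi')(y+s)\,\frac{e^{\gamma(u-s)}-1}{\gamma}\,ds\ge\varepsilon u^2 .
\]
Indeed, the part of the integral between $0$ and $u/2$ is at least $\varepsilon(1\wedge|u|)(|u|+u^2)$. Symmetrically, $R_\varphi(y,u)+\varphi'(y)j_{\gamma'}(-u)\ge\varepsilon u^2$. By $(H_2)$, the drift of $\varphi(Y)$ is therefore at least
\[
\varepsilon(|Z|^2+\|U\|^2)-Ce^{\gamma b}(\ell+cb)-Ce^{-\gamma'a}(\ell+c|a|).
\]
By \eqref{bdrift}, $e^{\gamma b}+\gamma\int e^{\gamma b}(\ell+cb)dt$ is a nonnegative local supermartingale, hence a supermartingale. The same holds for the analogous process built from $a$. So the last two terms are $d\PP\,dt$-integrable, and $\E\varphi(Y_\tau)$ is bounded over stopping times $\tau$. Localization now gives $\E\int_0^T(|Z|^2+\|U\|^2)dt<\infty$. This completes the proof of Theorem \ref{main}.\qed

\section{Application to the utility maximization problem}
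We use the market of \cite{Mor}. Let $d=1$ and
\[
dS_t=S_{t-}\Big(\sigma_t(\theta_t\,dt+dW_t)+\int\beta_t(x)\,\tilde N(dt,dx)\Big),
\]
where $\sigma,\theta,\beta$ are predictable and bounded, $\|\beta_t\|$ is bounded and $\beta>-1$. A strategy is a predictable process $\pi$ with values in a compact set $\mathcal C\ni0$, and its wealth is $X^\pi=x+\int\pi\,dS/S_-$. For $\alpha>0$, the value is $V(x)=\sup_\pi\E[-e^{-\alpha(X^\pi_T-B)}]$. The associated generator is
\begin{equation}\label{gen}
f(t,z,u)=\min_{\pi\in\mathcal C}\big\{q_\alpha(z-\pi\sigma_t,u-\pi\beta_t)-\pi\sigma_t\theta_t\big\}.
\end{equation}
Completing the square shows that this is the generator of \cite{Mor}. We write $\mathcal S^p$ for the c\`adl\`ag processes whose supremum norm is in $L^p$.

\begin{theorem}\label{util}
Suppose that $\E e^{\alpha B}+\E e^{-\varepsilon B}<\infty$ for some $\varepsilon>0$.
\begin{enumerate}
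\item[(i)] The BSDE with generator \eqref{gen} has a solution as in Theorem \ref{main}.
\item[(ii)] If $\E e^{p\alpha B}<\infty$ for some $p>1$, then $V(x)=-e^{-\alpha(x-Y_0)}$. Any predictable $\pi^*$ attaining the minimum in \eqref{gen} at $(Z,U)$ is optimal, and such a $\pi^*$ exists.
\end{enumerate}
\end{theorem}
\begin{proof}
The expression in braces is jointly continuous in $(\pi,z,u)$ on the sets occurring in $(H_1)$. Since $\mathcal C$ is compact, $(H_1)$ holds. Taking $\pi=0$ and completing the square give
\[
-\theta z-\theta^2/(2\alpha)\le f\le q_\alpha(z,u).
\]
So $(H_2)$ and $(H_3)$ hold with $\gamma=\alpha$, $\gamma'=\varepsilon$, $c=0$ and a bounded $\ell$. This proves (i).

For (ii) we follow the martingale optimality argument of \cite{HIM,Mor}. The drift of $R^\pi=-e^{-\alpha(X^\pi-Y)}$ is
\[
\alpha R^\pi_-\big(q_\alpha(Z-\pi\sigma,U-\pi\beta)-\pi\sigma\theta-f(Z,U)\big)\le0,
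\]
and it vanishes for $\pi^*$, which exists by measurable selection. By Doob's inequality and $Y\le\overline Y$, we have $e^{\alpha Y}\in\mathcal S^p$. The process $X^\pi$ has bounded jumps and bounded characteristics, so $e^{-\alpha X^\pi}\in\mathcal S^q$ for every $q$. Hence $R^\pi\in\mathcal S^1$. It is therefore a supermartingale, and a martingale for $\pi^*$, which gives (ii).
\end{proof}

The moment $\E e^{\alpha B}<\infty$ in (i) is necessary when $\mathcal C=\{0\}$, since then $f=q_\alpha$. For bounded $B$, part (i) is \cite[Theorem 1(ii)]{Mor}. The shifted generator $f(t,z-\theta_t/\alpha,u)-f(t,-\theta_t/\alpha,0)$ satisfies $(H_1)$ and $(H_2)$ for any $\gamma>\alpha$ and $\gamma'>0$, with $c=0$ and $\ell$ bounded. So Theorem \ref{main} and Doob's inequality also give \cite[Theorem 1(i)]{Mor}.

\section{Conclusion}
For scalar BSDEs with Poisson jumps, existence does not depend on the comparison principle. Continuity, quadratic-exponential growth and the critical exponential moment suffice, whatever the mass of the L\'evy measure. Uniqueness cannot be expected under these assumptions, since it already fails for ordinary differential equations. We have not treated jump measures with a random compensator, which some of the works cited above allow.

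\section{Appendix}
\subsection{A1: Proof of Lemma \ref{comp}}
In both parts, $X-\int\ell'dt$ is a bounded supermartingale. So $X\in\X$, and its martingale part and the total variation of $A^X$ are square integrable.

(i) Let $k$ be the Lipschitz constant, $Y=\Eg^g_{\cdot,t}(\eta)$ and $D=Y-X$. On $\{D_->0\}$ put $v=(D_-+U^D)^-$ and $\bar U=U^D+v$. The support of $v$ has finite measure, so $v\in L^1(n)$, and \eqref{M} gives
\[
g(\Theta^Y)-g(\Theta^X)\le k\big(D_-+|Z^D|+\|\bar U\|\big)+n(v).
\]
On the same set,
\[
((D_-+U^D)^+)^2-D_-^2-2D_-U^D=\bar U^2+2D_-v .
\]
Apply the It\^o--Meyer formula to the convex function $(D^+)^2$. The terms $2D_-n(v)$ cancel, and $|Z^D|^2+\|\bar U\|^2$ absorbs the cross terms. We obtain
\[
\E(D_s^+)^2\le(2k+2k^2)\int_s^t\E(D_r^+)^2dr,
\]
and Gronwall's lemma gives $D\le0$.

(ii) Let $t_i=ih$ be a dyadic partition of $[0,T]$, and write $\Delta_i$ for the increment over $(t_i,t_{i+1}]$. On this interval let $Y^h=\Eg^g_{\cdot,t_{i+1}}(X_{t_{i+1}})$, with associated triple $\Theta^h$. Put $K^h=A^X-\int g(\Theta^h)dt$. Then
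\begin{equation}\label{diff}
X_r-Y^h_r=\E[K^h_{t_{i+1}}-K^h_r\,|\,\F_r],\qquad t_i\le r\le t_{i+1},
\end{equation}
so $\E[\Delta_iK^h|\F_{t_i}]\ge0$ by hypothesis. It suffices to show that $\Theta^h\to\Theta^X$ in $d\PP\,dt$-measure as $h\to0$. Indeed, dominated convergence then shows that $A^X-\int g(\Theta^X)dt$ is a submartingale. Being predictable and of finite variation, it is nondecreasing.

By \eqref{diff}, $\E\int_0^T|X-Y^h|dr\le Ch$. For a process $K$ of square integrable variation, let $M^h(K)$ be the martingale with terminal value $\sum_i(\Delta_iK-\E[\Delta_iK|\F_{t_i}])$. It is linear in $K$, and
\[
\E\langle M^h(K)\rangle_T\le\E\sum_i(\Delta_iK)^2 .
\]
By \eqref{diff}, the last two components of $\Theta^X-\Theta^h$ are the integrands of $M^h(K^h)$.

Exhaust the jumps of $A^X$ by predictable times $\tau_j$ with disjoint graphs, and call the jump sizes $\eta_j$. Since $|g|\le\ell'$, dominated convergence gives
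\[
\limsup_{h\to0}\E\Big\langle M^h\Big(K^h-\sum_{j\le J}\eta_j\one_{[\tau_j,T]}\Big)\Big\rangle_T\le2\E\sum_{j>J}\eta_j^2 .
\]
The right side tends to $0$ as $J\to\infty$. So it remains to treat $K=\eta\one_{[\tau,T]}$, with $\tau$ predictable and $\eta\in L^2(\F_\tau)$. Then $M^h(K)$ is constant after $\tau$. If $\tau'<\tau$ belongs to an announcing sequence, then
\[
\E\langle M^h(K)\rangle_{\tau'\wedge T}\le\sum_i\E\big[\one_{\{t_i<\tau'\}}(\Delta_iK)^2\big]\le\E\big[\eta^2\one_{\{\tau<\tau'+h\}}\big]\longrightarrow0 .
\]
The $d\PP\,dt$-measure of $(\tau',\tau]\cap[0,T]$ can be made arbitrarily small. So the integrands of $M^h(K)$ tend to $0$ in measure.\qed

\subsection{A2: Proof of Lemma \ref{approx}}
Let $(v_i)$ be dense in $L^1_+(n)$. On $D_t$ the function $y+u-\hat a_t$ is nonnegative and uniformly bounded. Hence $v\wedge(y+u-\hat a_t)$ depends continuously on $(v,\zeta)\in L^1_+(n)\times D_t$, both in $L^1(n)$ and in $L^2(n)$. This proves (i). It also shows that $\oF^a$ is jointly measurable and lower semicontinuous on $D_t$.

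For $\zeta\in\HH$ define
\[
g_k(t,\zeta)=k\wedge\inf\big\{\oF^a(t,\zeta')+n(v)+k\,|(y,z,u+v)-\zeta'|\ :\ \zeta'\in D_t,\ 0\le v\in L^1(n)\cap L^2(n)\big\}.
\]
This function is $k$-Lipschitz, satisfies \eqref{M}, increases with $k$, and is at most $\oF^a$ on $D_t$. The lower bound in (ii) follows from $\oF^a\ge-\ell$ and $y'\ge a_{t-}$. By the measurable projection theorem, $g_k(\cdot,\zeta)$ is measurable for the $d\PP\,dt$-completion of the predictable $\sigma$-field. Since $\HH$ is separable and $g_k$ is Lipschitz, a modification on a single null set makes $g_k$ a regular generator.

Fix $\zeta\in D_t$ with $\Lambda=\lim_k g_k(\zeta)<\infty$. For large $k$, choose $(\zeta'_k,v_k)$ within $1/k$ of the infimum. Then $n(v_k)$ is bounded, $(y'_k,z'_k)\to(y,z)$, and $e_k=u+v_k-u'_k\to0$ in $L^2(n)$. Put
\[
u''_k=(u'_k-v_k)\vee(\hat a_t-y'_k).
\]
Then $(y_k',z_k',u_k'')\in D_t$ and $0\le u'_k-u''_k\le v_k$. By \eqref{M} for $\oF^a$,
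\[
\oF^a(y'_k,z'_k,u''_k)\le\oF^a(\zeta'_k)+n(v_k)\le\Lambda+1/k .
\]
Since $\hat a_t\le y+u$ and $\hat a_t\le y'_k+u'_k$, we also have
\[
0\le u''_k-(u'_k-v_k)\le v_k\wedge(|y-y'_k|+|e_k|).
\]
Hence $\|u''_k-u\|\le2\|e_k\|+(|y-y'_k|\,n(v_k))^{1/2}\to0$. Lower semicontinuity gives $\oF^a(\zeta)\le\Lambda$.\qed

\subsection{A3: Proof of Lemma \ref{ode}}
Let $\sigma$ be the initial time. Extend $h_t$ by $h_t(0)$ on $(-\infty,0)$ and by $h_t(1)$ on $(1,\infty)$. The process $\Lambda_t=\prod_{\sigma<s\le t}(1-\Delta S_s)$ is pathwise bounded away from $0$. Put $\Gamma_t=\int_\sigma^t\Lambda_s^{-1}dS^0_s$. The substitution $\lambda=\Lambda(\xi+\Gamma)$ turns the equation into
\[
\dot\xi_t=H_t(\xi_t),\qquad H_t(\xi)=\Lambda_t^{-1}h_t\big(\Lambda_t(\xi+\Gamma_t)\big).
\]
Here $H$ is continuous in $\xi$, with a bound that is integrable in time. Let $H^i_t(\xi)=\inf_{q\in\mathbb Q}\{H_t(q)+i|\xi-q|\}$. Picard iteration gives adapted solutions $\xi^i$ for $H^i$. They increase with $i$ and are pathwise bounded. Their limit $\xi$ is adapted, and $H^i_t(\xi^i_t)\to H_t(\xi_t)$. By dominated convergence, $\xi$ solves the equation for $H$.

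Finally,
\[
d(\lambda/\Lambda)=\Lambda^{-1}\big(h(\lambda)dt+dS^0\big),\qquad d\big((1-\lambda)/\Lambda\big)=\Lambda^{-1}\big(-h(\lambda)dt+d(S-S^0)\big).
\]
Each of these two processes jumps only upward and is nondecreasing while it is negative. Both start nonnegative, so they remain nonnegative, and $0\le\lambda\le1$.\qed

\begin{thebibliography}{99}\small
\bibitem{BBP} G. Barles, R. Buckdahn, E. Pardoux, Backward stochastic differential equations and integral-partial differential equations, \emph{Stochastics Stochastics Rep.} 60 (1997), 57--83.
\bibitem{BEK} P. Barrieu, N. El Karoui, Monotone stability of quadratic semimartingales with applications to unbounded general quadratic BSDEs, \emph{Ann. Probab.} 41 (2013), 1831--1863.
\bibitem{BBK} D. Becherer, M. B\"uttner, K. Kentia, On the monotone stability approach to BSDEs with jumps: extensions, concrete criteria and examples, arXiv:1607.06644.
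\bibitem{BH} P. Briand, Y. Hu, BSDE with quadratic growth and unbounded terminal value, \emph{Probab. Theory Related Fields} 136 (2006), 604--618.
\bibitem{DM} C. Dellacherie, P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.
\bibitem{EMN} N. El Karoui, A. Matoussi, A. Ngoupeyou, Quadratic exponential semimartingales and application to BSDEs with jumps, arXiv:1603.06191.
\bibitem{FT} M. Fujii, A. Takahashi, Quadratic-exponential growth BSDEs with jumps and their Malliavin's differentiability, \emph{Stochastic Process. Appl.} 128 (2018), 2083--2130.
\bibitem{GS} C. Geiss, A. Steinicke, Existence, uniqueness and comparison results for BSDEs with L\'evy jumps in an extended monotonic generator setting, \emph{Probab. Uncertain. Quant. Risk} 3 (2018), no.~9.
\bibitem{GLX} Z. Gu, Y. Lin, K. Xu, Exponential growth BSDE driven by a marked point process, arXiv:2310.14728.
\bibitem{HIM} Y. Hu, P. Imkeller, M. M\"uller, Utility maximization in incomplete markets, \emph{Ann. Appl. Probab.} 15 (2005), 1691--1712.
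\bibitem{JS} J. Jacod, A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{JLS} W. Jiang, J. Li, Y. Shen, Mean-field BSDEs with jumps under quadratic-exponential growth, arXiv:2611.13051.
\bibitem{KPZ} N. Kazi-Tani, D. Possama\"\i, C. Zhou, Quadratic BSDEs with jumps: a fixed-point approach, \emph{Electron. J. Probab.} 20 (2015), no.~66.
\bibitem{Kob} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, \emph{Ann. Probab.} 28 (2000), 558--602.
\bibitem{LSM} J.-P. Lepeltier, J. San Mart\'\i n, Backward stochastic differential equations with continuous coefficient, \emph{Statist. Probab. Lett.} 32 (1997), 425--430.
\bibitem{MS} A. Matoussi, R. Salhi, Exponential quadratic BSDEs with infinite activity jumps, arXiv:1904.08666.
\bibitem{Mor} M.-A. Morlais, An extended existence result for quadratic BSDEs with jumps with application to the utility maximization problem, arXiv:0809.0423.
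\bibitem{Mul} M. M\"uller, \"Uber das Fundamentaltheorem in der Theorie der gew\"ohnlichen Differentialgleichungen, \emph{Math. Z.} 26 (1927), 619--645.
\bibitem{Peng} S. Peng, Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type, \emph{Probab. Theory Related Fields} 113 (1999), 473--499.
\bibitem{Roy} M. Royer, Backward stochastic differential equations with jumps and related non-linear expectations, \emph{Stochastic Process. Appl.} 116 (2006), 1358--1376.
\bibitem{TL} S. Tang, X. Li, Necessary conditions for optimal control of stochastic systems with random jumps, \emph{SIAM J. Control Optim.} 32 (1994), 1447--1475.
\end{thebibliography}
\end{document}
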